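\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{^{\sf T}}
\newcommand{\dd}{\mathbf{d}}
\begin{document}

\begin{center}
{\large\bf THE SMALLEST LOCALLY STABLE SETS OF PRODUCT STATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small
{\bf Abstract.}
We determine asymptotically the minimum size of a locally stable set of
orthogonal product vectors in $\C^{d_1}\otimes\cdots\otimes\C^{d_p}$.
It is $(1+o(1))\beta$, where $\beta$ is the least integer with
$\binom{\beta}{2}\geq\sum_i\lfloor d_i^2/2\rfloor$.
This holds uniformly in the number of factors and their dimensions, apart from
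$\C^2\otimes\C^n$, where no such set exists.
(A set of orthogonal vectors is {\em locally stable} if every measurement on one
factor that keeps the vectors orthogonal is trivial.)

So this form of quantum nonlocality without entanglement is governed by the
Euclidean norm of $(d_1,\ldots,d_p)$ rather than by its sum.
In $\C^d\otimes\C^d$ the minimum is $(\sqrt2+o(1))d$.
We also find the exact minimum if the number of factors is large compared with
their dimensions, and if there are two factors of very different dimensions.
}

\section{Introduction}

Let $\dd=(d_1,\ldots,d_p)$, with $p\geq 2$ and each $d_i\geq 2$.
We call $1,\ldots,p$ the {\em parties}.
Consider pairwise orthogonal nonzero product vectors
\begin{equation}\label{phi}
\varphi_x=u_{1,x}\otimes\cdots\otimes u_{p,x}
\in\C^{d_1}\otimes\cdots\otimes\C^{d_p}\qquad(x\in V).
\end{equation}
They form a {\em locally stable} set if for each party $i$, the only Hermitian
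$d_i\times d_i$ matrices $X$ with
\begin{equation}\label{stable}
\langle\varphi_x,(I\otimes\cdots\otimes X\otimes\cdots\otimes I)\varphi_y\rangle=0
\quad\text{for all distinct $x,y\in V$}
\end{equation}
are the scalar matrices.
(Here $X$ acts on the $i$-th factor. Inner products are linear in the second
argument.)
Let $s(\dd)$ be the minimum size of such a set.

The interest of this notion goes back to Bennett et al.\ \cite{Ben}, who found
orthogonal product states that cannot be told apart by local operations and
classical communication.
In a locally stable set, no party can make an informative measurement without
destroying orthogonality, so a discrimination protocol cannot even start.
Since Walgate and Hardy \cite{WH}, this has been the standard way of establishing
`nonlocality without entanglement'.
The term `locally stable' is due to Li and Wang \cite{LW}.

Much work has gone into making the sets small.
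Yu and Oh \cite{YO} gave $2d-1$ product states in $\C^d\otimes\C^d$, and
Zhen, Fei, and Zuo \cite{ZFZ} gave $p(d-1)+1$ product states in
$(\C^d)^{\otimes p}$.
For two parties, all constructions that we know of use at least $2d-O(1)$ product
states.
If entangled states are allowed, $d+1$ states are enough
(Cao, Li, and Zuo \cite{CLZ}).
The minimum for product states was studied by Wang, Chen, and Li \cite{WCL}, who
obtained small examples from unextendible product bases, and a lower bound by
counting equations (cf.\ Cohen \cite{Coh}).
The count gives $s(\dd)\geq\beta(\dd)$, where
\begin{equation}\label{beta}
\beta(\dd):=\min\Big\{k\ \Big|\ \binom{k}{2}\geq\sum_{i=1}^p\lfloor d_i^2/2\rfloor\Big\}.
\end{equation}
For $p$ parties of large dimension $d$ this leaves a gap between $\sqrt{p}\,d$ and
$pd$.

In this paper we prove that the count is asymptotically right.
Call $\dd$ {\em admissible} unless $p=2$ and $2\in\{d_1,d_2\}$.
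Then
\begin{equation}\label{main}
s(\dd)=(1+o(1))\,\beta(\dd)\quad\text{for admissible $\dd$, as $\beta(\dd)\to\infty$.}
\end{equation}
No relation between $p$ and the $d_i$ is assumed.
We also obtain two exact values:
\begin{equation}\label{exact}
\begin{array}{rl}
\text{(i)}&s(\dd)=\beta(\dd)\ \text{ if $2d_i^2\leq\beta(\dd)$ for each $i$,}\\[1mm]
\text{(ii)}&s(m,n)=n+2\ \text{ if $m\geq 3$ and $2n\geq 3m^2$.}
\end{array}
\end{equation}
Statement (i) applies for instance to $(\C^d)^{\otimes p}$ with $p\geq 5d^2$.

Our framework is that of Alon and Lov\'asz \cite{AL} for unextendible product
bases (whose minimum size is now known in all cases, see C.~Wang \cite{Wan}).
One splits a complete graph into subgraphs, one for each party, and applies the
theorem of Lov\'asz, Saks, and Schrijver \cite{LSS} on orthogonal representations.
As in \cite{AL}, some of the subgraphs are Cayley graphs of a cyclic group.
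What we need in addition is that almost none of the equations \eqref{stable} is
wasted.

We do not determine $s(\dd)$ exactly in general.
In the range of (ii) one has $\beta(m,n)=n+1$, so the lower bound is not always
attained.
We do not know whether $s(\dd)-\beta(\dd)$ is bounded.

\section{Local stability and graphs}

A {\em representation} of a graph $G=(V,E)$ in $\C^d$ is a function
$u:V\to\C^d\setminus\{0\}$ with $\langle u_x,u_y\rangle=0$ for each $xy\in E$.
It is {\em faithful} if no other pair is orthogonal.
It is {\em rigid} if each Hermitian matrix $X$ with $\langle u_x,Xu_y\rangle=0$
for all $xy\in E$ is scalar.
Call $G$ {\em $d$-good} if it has a faithful rigid representation in $\C^d$.

\begin{proposition}\label{p:graphs}
One has $s(\dd)\geq\beta(\dd)$ and $s(\dd)\geq d_i+2$ for each $i$.
If the edges of $K_k$ can be partitioned into spanning subgraphs
$G_1,\ldots,G_p$ with $G_i$ being $d_i$-good, then $s(\dd)\leq k$.
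\end{proposition}

\begin{proof}
Given the vectors \eqref{phi}, let $G_i$ consist of the pairs that are orthogonal
for party $i$ and for no other party.
For all remaining pairs, \eqref{stable} holds trivially.
So the set is locally stable if and only if $u_i$ is a rigid representation of
$G_i$, for each $i$.
This gives the last statement.

Each edge imposes two real linear equations on $X$, and rigidity requires
$d_i^2-1$ of them.
So $G_i$ has at least $\lfloor d_i^2/2\rfloor$ edges.
As the $G_i$ are edge-disjoint, $|V|\geq\beta(\dd)$.

Finally, suppose $|V|\leq d_i+1$.
If the $u_{i,x}$ are pairwise orthogonal, let $f$ be one of them.
Otherwise choose two that are not orthogonal, and let $f\neq 0$ be orthogonal to
all the others.
In both cases $X=ff^*$ contradicts rigidity.
\end{proof}

In $\C^2\otimes\C^n$ there is no locally stable set.
Indeed, group the states by the orthogonal pair of lines in $\C^2$ containing
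their first factor.
If there is one group, the projection onto one of its two lines satisfies
\eqref{stable}.
Otherwise, the projection onto the span of the second factors of one group does.

Vectors in $\C^d$ are in {\em general position} if any $d$ or fewer of them are
linearly independent.
Call a graph {\em $d$-thin} if it has no subgraph $K_{a,b}$ with $a,b\geq 1$ and
$a+b=d+1$.
In particular, its degrees are at most $d-1$.
Our main tool is the following result of \cite{LSS}, stated there in terms of the
connectivity of the complementary graph.

\begin{proposition}[Lov\'asz, Saks, and Schrijver]\label{p:lss}
Each $d$-thin graph has a representation in $\R^d$ in general position.
\end{proposition}

To test rigidity, we replace the vectors $\overline{u_x}$ by independent unknowns
$w_x$.
Let $G=(V,E)$ be $d$-thin and let $U,U'\subseteq V$.
Define $\WW(U,U')$ to be the set of pairs $(u,w)$ of functions $u:U\to\C^d$ and
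$w:U'\to\C^d$ such that for each $x\in U'$:
\begin{equation}\label{pairs}
\begin{array}{l}
\text{the vectors $u_y$, for the neighbours $y\in U$ of $x$, are linearly}\\
\text{independent and satisfy $w_x\T u_y=0$.}
\end{array}
\end{equation}
Call $(u,w)$ {\em rigid} if each complex $d\times d$ matrix $X$ with
$w_x\T Xu_y=0$ for all adjacent $x\in U'$ and $y\in U$ is scalar.
If $U=U'$ and $w=\overline u$, these matrices $X$ form a space closed under taking
adjoints.
So in that case $(u,w)$ is rigid if and only if $u$ is a rigid representation of
the induced subgraph $G[U]$.

\begin{proposition}\label{p:test}
Let $G$ be $d$-thin.
Then $G$ has a faithful representation in $\C^d$ in general position.
If $\WW(U,U')$ contains a rigid pair for some $U,U'\subseteq V$, then $G$ is
$d$-good.
\end{proposition}

\begin{proof}
Each $\WW(U,U')$ is a vector bundle over a nonempty Zariski open subset of
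$(\C^d)^U$, hence a smooth irreducible variety.
Its rigid pairs form a Zariski open subset.

Let $\WW^\circ\subseteq\WW(V,V)$ be the Zariski open set where both $u$ and $w$
are in general position.
It carries the antiholomorphic involution $(u,w)\mapsto(\overline w,\overline u)$.
The fixed points are the pairs $(u,\overline u)$ with $u$ a representation in
general position, and they exist by Proposition \ref{p:lss}.
A nonempty fixed point set of an antiholomorphic involution of a connected complex
manifold is totally real of maximal dimension, so it lies in no proper analytic
subset.
Hence each nonempty Zariski open subset of $\WW^\circ$ contains a fixed point.

If $x$ and $y$ are distinct and nonadjacent and $u$ is in general position, then
$u_y$ is not spanned by the vectors of the neighbours of $x$.
So $w_x\T u_y\neq 0$ on a nonempty Zariski open set.
Intersecting these sets gives the first statement.

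For the second, it suffices to find a rigid pair in $\WW^\circ$.
Take any point of $\WW^\circ$, and perturb its restriction slightly within
$\WW(U,U')$.
The perturbation extends to $\WW^\circ$ by adjusting the missing vectors $u_x$ and
$w_x$ one at a time, since the at most $d-1$ linear equations on each of them stay
independent.
So the restrictions of points of $\WW^\circ$ fill a nonempty Euclidean open subset
of $\WW(U,U')$.
This subset contains a rigid pair, and any extension of a rigid pair is rigid.
\end{proof}

\section{Cayley graphs}

The graphs of this section will serve the parties whose dimension is comparable to
the number of vertices.

\begin{lemma}\label{l:J}
Let $q$ be a sufficiently large prime and let $d\leq q$.
Then there is a set $J\subseteq\Z_q$ of size $d$ such that each nonzero
$\delta\in\Z_q$ equals $j'-j$ for at most $d^2/q+4q^{2/3}$ pairs $(j,j')\in J^2$.
\end{lemma}

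\begin{proof}
Put $t:=q^{2/3}$, and select each element of $\Z_q$ independently with probability
$\pi:=\min\{1,(d+t)/q\}$.
The expected number of selected pairs with difference $\delta$ is
$\pi^2q\leq d^2/q+3t$.
Changing one selection alters this number by at most 2.
By the bounded differences inequality, it exceeds its expectation by more than $t$
with probability at most $e^{-t^2/(2q)}$.
The same bound holds for the probability that fewer than $d$ elements are
selected.
As $qe^{-t^2/(2q)}<1$, some outcome avoids all these events, and we take $d$ of
its elements.
\end{proof}

For $S=-S\subseteq\Z_q\setminus\{0\}$, the {\em Cayley graph} of $S$ has vertex
set $\Z_q$, with $x$ and $y$ adjacent if $y-x\in S$.

\begin{proposition}\label{p:cayley}
Let $q$ be a sufficiently large prime, let $h\geq 1$, and let
$S=-S\subseteq\Z_q\setminus\{0\}$ have size $r$, where
\begin{equation}\label{r}
d^2/q+4q^{2/3}\leq r\leq d-h-1.
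\end{equation}
Let $G$ be a graph whose vertex set contains $\Z_q$, such that $G[\Z_q]$ is the
Cayley graph of $S$.
Assume that at most $h$ vertices outside $\Z_q$ are not isolated, that each of
them has degree at most $d-h$, and that one of them has at least $d-1-r$
neighbours in $\Z_q$.
Then $G$ is $d$-good.
\end{proposition}

\begin{proof}
We first check that $G$ is $d$-thin.
Consider a complete bipartite subgraph with sides $A$ and $B$.
If $A$ is disjoint from $\Z_q$, then $|A|\leq h$ and $|B|\leq d-h$; similarly for
$B$.
Otherwise, $A_0:=A\cap\Z_q$ and $B_0:=B\cap\Z_q$ are nonempty and
$B_0-A_0\subseteq S$.
The Cauchy--Davenport theorem gives $|A_0|+|B_0|\leq r+1$, so
$|A|+|B|\leq r+1+h\leq d$.

Let $z\notin\Z_q$ have a set $Y$ of neighbours in $\Z_q$ with $|Y|\geq d-1-r$.
By Proposition \ref{p:test}, it suffices to give a rigid pair in
$\WW(\Z_q,\Z_q\cup\{z\})$.

Take $J$ as in Lemma \ref{l:J}, identify $\C^d$ with $\C^J$, and let $\omega$ be a
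primitive $q$-th root of unity.
We use Chebotar\"ev's theorem: each square submatrix of
$(\omega^{ab})_{a,b\in\Z_q}$ is nonsingular (see \cite{Tao}).
For $T\subseteq\Z_q$ with $|T|<d$, define
\begin{equation}
\CC_T:=\Big\{c\in\C^J\ \Big|\ \sum_{j\in J}c_j\omega^{jt}=0
\text{ for all $t\in T$}\Big\}.
\end{equation}
Then each nonzero vector in $\CC_T$ has more than $|T|$ nonzero entries, and any
$d-|T|$ entries of a vector in $\CC_T$ can be prescribed freely.
Products and quotients of vectors will be entrywise.

Fix $c\in\CC_S$ without zero entries.
We claim that there is a $b\in\CC_Y$ without zero entries such that
\begin{equation}\label{const}
c^{-1}\CC_S\cap b^{-1}\CC_Y\ \text{ consists of the constant vectors.}
\end{equation}
To see this, choose $K\subseteq J$ with $|K|=d-1-|Y|$; so $|K|\leq r$.
Let $b^*\in\CC_Y$ be nonzero and vanish on $K$.
Then $b^*$ vanishes nowhere else.
For $j\in K$, let $b^j\in\CC_Y$ agree on $K$ with the unit vector $e_j$.
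Put $b:=b^*+\tau\sum_{j\in K}b^j$, with $\tau\neq 0$ small.
The space $b^{-1}\CC_Y$ has a basis consisting of the all-one vector $\mathbf 1$
and the vectors $\tau b^j/b$, and $\tau b^j/b\to e_j$ as $\tau\to 0$.
The span of $\mathbf 1$ and the $e_j$ with $j\in K$ meets $c^{-1}\CC_S$ in the
constant vectors only, since $\mathbf 1\in c^{-1}\CC_S$ and since no nonzero
vector in $\CC_S$ is supported on $K$.
By semicontinuity, \eqref{const} holds for small $\tau$.

Now define
\begin{equation}
u_x:=(\omega^{jx})_{j\in J}\ \text{ and }\ w_x:=(c_j\omega^{-jx})_{j\in J}
\ \text{ for $x\in\Z_q$,}\qquad w_z:=b.
\end{equation}
The $u_x$ are in general position, and \eqref{pairs} holds because $c\in\CC_S$ and
$b\in\CC_Y$.
Let $X$ satisfy $w_x\T Xu_{x+t}=0$ for all $x\in\Z_q$ and $t\in S$.
Taking Fourier coefficients in $x$, we obtain for each $\delta\in\Z_q$:
\begin{equation}\label{fourier}
\sum_{j,j'\in J,\ j'-j=\delta}c_jX_{jj'}\,\omega^{j't}=0\quad\text{for all $t\in S$.}
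\end{equation}
If $\delta\neq 0$, the sum has at most $r$ terms, with distinct $j'$.
So all its coefficients vanish, by Chebotar\"ev's theorem.
Hence $X$ is a diagonal matrix, say with diagonal $\lambda$.
The case $\delta=0$ of \eqref{fourier} says $c\lambda\in\CC_S$.
If moreover $w_z\T Xu_y=0$ for all $y\in Y$, then $b\lambda\in\CC_Y$, and $X$ is
scalar by \eqref{const}.
\end{proof}

\section{Matchings and complete bipartite graphs}

For the parties of smaller dimension we use disjoint unions of complete bipartite
graphs.

\begin{lemma}\label{l:matching}
A matching with $\lfloor d^2/2\rfloor$ edges has a rigid representation in $\C^d$.
\end{lemma}

\begin{proof}
Represent $\binom d2$ of the edges by the pairs $e_a,e_b$ with $a<b$.
This forces $X$ to be diagonal, with real entries $\lambda_1,\ldots,\lambda_d$.
Let $\zeta$ be a primitive cube root of unity.
For each odd $a\leq d-2$, take the pair $e_a+e_{a+1}+e_{a+2}$,
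$e_a+\zeta e_{a+1}+\zeta^2e_{a+2}$.
It forces $\lambda_a=\lambda_{a+1}=\lambda_{a+2}$.
If $d$ is even, add the pair $e_{d-1}\pm e_d$.
We have used $\binom d2+\lfloor d/2\rfloor=\lfloor d^2/2\rfloor$ edges.
\end{proof}

\begin{lemma}\label{l:tiles}
Let $1\leq t\leq d/2$.
Then some disjoint union of copies of $K_{t,t}$, with at most $(d+2t)^2/2$ edges,
has a rigid representation in $\C^d$ in which the neighbours of each vertex are
linearly independent.
\end{lemma}

\begin{proof}
We represent the two sides of each copy by bases of orthogonal $t$-dimensional
subspaces $P$ and $Q$.
The resulting condition is $XQ\perp P$.

Put $M:=\lceil d/t\rceil$, and split the coordinates into blocks
$B_1,\ldots,B_M$, each of size $t$ except that $B_M$ may be smaller.
Note that $|B_1|=|B_2|=t$.
For $a<b$, take $P=\C^{B_a}$ and $Q=\C^{B}$, where $B\supseteq B_b$ has size $t$
and is disjoint from $B_a$.
These $\binom M2$ copies force $X$ to be block diagonal.

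Next, let $B$ have size $t$ and be disjoint from $B_1$, and let
$R:\C^{B_1}\to\C^B$ be unitary.
The spaces $\{v+Rv\mid v\in\C^{B_1}\}$ and $\{v-Rv\mid v\in\C^{B_1}\}$ are
orthogonal, and give the condition $X_{B_1}=R^*X_BR$ on principal submatrices.
For $B=B_2$ we use this three times: with the identity matrix, and with two
unitary matrices generating the full matrix algebra.
Then $X_{B_1}$ and $X_{B_2}$ are the same scalar matrix.
For each $b\geq 3$ we use it once more, with $B\supseteq B_b$.
So $X$ is scalar.
The number of copies is $\binom M2+M+1\leq(M+1)^2/2$, and $(M+1)t\leq d+2t$.
\end{proof}

These graphs can be packed with little loss:

\begin{proposition}\label{p:packing}
Let $\varepsilon\leq\frac14$ be a power of $2$.
Consider a nonempty set of parties with dimensions at most $D$, and let $A$ be the
sum of $\lfloor d_i^2/2\rfloor$ over this set.
Then there are a positive integer $g\leq 4D/\varepsilon^3$ and, for each party $i$
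in the set, a graph $T_i$, such that:
\begin{itemize}
\item[\rm(i)] $T_i$ is $d_i$-thin, and is regular of degree more than
$\varepsilon d_i/2$;
\item[\rm(ii)] each $d_i$-thin graph having $T_i$ as an induced subgraph is
$d_i$-good;
\item[\rm(iii)] the $T_i$ can be embedded edge-disjointly in at most
$(1+10\varepsilon)A/g^2+3$ copies of $K_{g,g}$, each $T_i$ lying in one copy.
\end{itemize}
\end{proposition}

\begin{proof}
If $d_i<2/\varepsilon$, put $t_i:=1$ and let $T_i$ be the matching of Lemma
\ref{l:matching}.
Otherwise, let $t_i$ be the largest power of 2 with $t_i\leq\varepsilon d_i$, and
take $T_i$ from Lemma \ref{l:tiles} with $t=t_i$.
Then (i) holds, and (ii) follows from Proposition \ref{p:test}.
In both cases, $T_i$ has at most $4/\varepsilon^2$ components and at most
$(1+6\varepsilon)\lfloor d_i^2/2\rfloor$ edges.

Put $m:=4/\varepsilon^3$, and consider a value $t$ occurring among the $t_i$.
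The graph $K_{mt,mt}$ splits into $m$ {\em layers}, each consisting of $m$
vertex-disjoint copies of $K_{t,t}$.
Place the $T_i$ with $t_i=t$ one after another in such layers.
Pass to the next layer, and if necessary to a new $K_{mt,mt}$, only when the next
$T_i$ does not fit.
As each $T_i$ has at most $\varepsilon m$ components, each $K_{mt,mt}$ except the
last has at least a fraction $1-\varepsilon$ of its edges used.

Put $g:=m\max_it_i$.
Summing over $t$, the graphs $K_{mt,mt}$ that we have opened have at most
\begin{equation}
\frac{1+6\varepsilon}{1-\varepsilon}A+\frac43g^2\leq(1+10\varepsilon)A+2g^2
\end{equation}
edges.
View them as squares, with sides that are powers of 2 dividing $g$.
Placed in order of decreasing size, they fill successive $g\times g$ squares
completely, except possibly the last one.
This gives (iii).
\end{proof}

\section{The extreme cases}

If one party dominates, there is no room for the graphs of Proposition
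\ref{p:cayley}.
We then use graphs of degree $d-1$, through the following observation.

\begin{lemma}\label{l:eigen}
Let $u$ be a representation of $G$ in $\C^d$ in general position.
If at least $d+1$ vertices have degree $d-1$, then $u$ is rigid.
\end{lemma}

\begin{proof}
If $x$ has degree $d-1$, its neighbours span $u_x^\perp$, so $u_x$ is an
eigenvector of $X$.
A matrix with $d+1$ eigenvectors in general position is scalar.
\end{proof}

\begin{proposition}\label{p:linear}
Let $\dd$ be admissible, with $\max_id_i\geq 5$.
Then $s(\dd)\leq 1+\sum_i(d_i-1)$.
\end{proposition}

\begin{proof}
Put $k:=1+\sum_i(d_i-1)$, and first let $k$ be even.
(In this case we do not use $\max_id_i\geq 5$.)
Alon and Lov\'asz \cite{AL} showed that for admissible $\dd$ and even $k$, there
are $k$ orthogonal product vectors such that no nonzero product vector is
orthogonal to all of them.
Their $i$-th factors are in general position.
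For if $d_i$ of them lay in a hyperplane, we could distribute the remaining
vectors over the parties $j\neq i$, giving $d_j-1$ to party $j$, and so obtain an
orthogonal product vector.
Hence each vector is orthogonal to at most $d_i-1$ others for party $i$.
Since these numbers add up to $k-1$, the orthogonality graphs $G_i$ are
$(d_i-1)$-regular and partition $K_k$.
Lemma \ref{l:eigen} and Proposition \ref{p:graphs} give $s(\dd)\leq k$.

Now let $k$ be odd, and assume $d_1\geq 5$.
Apply the above to $(d_1-1,d_2,\ldots,d_p)$.
We obtain graphs $G_i$ on a set $V$ of size $k-1$, with faithful rigid
representations $u_i$ in general position.
Delete an edge $yy'$ from $G_2$, and replace $u_2$ by a faithful representation of
the smaller graph in general position (Proposition \ref{p:test}).
It is rigid by Lemma \ref{l:eigen}, since $|V|-2\geq d_1+d_2-4\geq d_2+1$.

View the $u_{1,x}$ as vectors in $e^\perp\subseteq\C^{d_1}$, for a unit vector
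$e$, and put $\kappa:=\langle u_{1,y},u_{1,y'}\rangle\neq 0$.
Add $e$ to $u_{1,y}$ and $-\kappa e$ to $u_{1,y'}$.
This makes these two vectors orthogonal and affects no other pair.
Introduce a new vertex $z$ with $u_{1,z}:=e$.
As $\sum_{i\geq 2}(d_i-1)\geq 2$, general position allows us to choose the
$u_{i,z}$ for $i\geq 2$ such that $y$ and $y'$ are precisely the vertices
orthogonal to $z$ for some party $i\geq 2$.

We now have $k$ orthogonal product vectors, and it remains to consider a solution
$X$ of \eqref{stable} for party 1.
The pairs $zx$ with $x\neq y,y'$ give $Xe=\lambda e$ for some $\lambda$.
The edges of $G_1$ then show that $X$ acts on $e^\perp$ as a scalar $\mu$.
The pair $yy'$ gives $(\mu-\lambda)\kappa=0$.
So $X$ is scalar.
\end{proof}

\begin{proposition}\label{p:exact}
The two statements in \eqref{exact} hold.
\end{proposition}

\begin{proof}
(i) Put $k:=\beta(\dd)\geq 8$ and $f_i:=\lfloor d_i^2/2\rfloor\leq k/4$.
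As $\sum_if_i>\binom{k-1}2$, we have $p\geq k$.
So there are integers $m_i$ with $f_i\leq m_i\leq\lfloor k/2\rfloor$ and
$\sum_im_i=\binom k2$.
Start with a partition of $K_k$ into matchings of size $\lfloor k/2\rfloor$,
completed by empty matchings to a list of length $p$.
Its size vector majorizes $(m_1,\ldots,m_p)$.
Exchanging along an alternating path transfers one edge from any matching to any
smaller one.
Hence $K_k$ can be partitioned into matchings of sizes $m_1,\ldots,m_p$.
The $i$-th of them is $d_i$-good, by Lemma \ref{l:matching} and Proposition
\ref{p:test}.

(ii) Split $K_{n+2}$ into a Hamiltonian circuit and its complement.
The circuit is $m$-thin and has an induced matching of size
$\lfloor(n+2)/3\rfloor\geq m^2/2$, so it is $m$-good.
The complement is $(n-1)$-regular, and it is $n$-thin because the circuit is
2-connected.
So it is $n$-good, by Proposition \ref{p:test} and Lemma \ref{l:eigen}.

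In both cases Proposition \ref{p:graphs} now gives equality.
\end{proof}

\section{Theorem and proof}

It remains to fit the graphs of Sections 3 and 4 into one complete graph, and to
dispose of the edges that are left over.

\begin{theorem}
For each $\eta>0$ there exists $\beta_0$ such that each admissible $\dd$ with
$\beta(\dd)\geq\beta_0$ satisfies $\beta(\dd)\leq s(\dd)\leq(1+\eta)\beta(\dd)$.
\end{theorem}

\begin{proof}
The lower bound is in Proposition \ref{p:graphs}.
Define $N>0$ by $N^2=2\sum_i\lfloor d_i^2/2\rfloor$.
Then $N\leq\beta(\dd)\leq N+2$, and $d_i\leq N+1$ for each $i$.
Fix a power of two $\varepsilon\leq 2^{-10}$.
We show that $s(\dd)\leq(1+300\varepsilon)N$ if $N$ is large enough.
Below, `large enough' and the terms $O(1)$ and $o(N)$ depend on $\varepsilon$
only.

If $\sum_id_i\leq(1+300\varepsilon)N$, then $\max_id_i\geq N^2/\sum_id_i\geq N/2$,
and Proposition \ref{p:linear} applies.
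So we may assume
\begin{equation}\label{capacity}
\sum_id_i>(1+300\varepsilon)N.
\end{equation}
By the prime number theorem, there is a prime $q$ with
$(1+10\varepsilon)N\leq q\leq(1+11\varepsilon)N$.
We will partition the complete graph on $\Z_q\cup H$, for a set $H$ of at most
$\varepsilon N$ further vertices, into $d_i$-good graphs.
By Proposition \ref{p:graphs} this suffices.

Let $\rho_i$ be the least even integer that is at least $d_i^2/q+4q^{2/3}$.
For each fixed $\alpha>0$ and large $N$,
\begin{equation}\label{rho}
\rho_i\leq(1-2\varepsilon)d_i\quad\text{whenever $d_i\geq\alpha N$,}
\end{equation}
and at most $2/\alpha^2$ parties satisfy $d_i\geq\alpha N$.

Put $\gamma:=\varepsilon^5/4$.
Call party $i$ {\em large} if $d_i\geq\gamma N$, and {\em small} otherwise.
Let $\sigma$ be the sum of the dimensions of the small parties.
Its size decides who receives the leftover edges.

\medskip\noindent
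{\em Case 1: $\sigma\geq 200\varepsilon N$.}
Apply Proposition \ref{p:packing} to the small parties, with $D=\gamma N$.
Then $g\leq\varepsilon^2N$ and $2A\leq\gamma N\sigma$.
Take $L:=\lfloor q/g\rfloor$ consecutive intervals of length $g$ in $\Z_q$, and
let $\ell$ be the least integer with $L\ell\geq(1+10\varepsilon)A/g^2+3$.
As $Lg\geq(1+9\varepsilon)N$,
\begin{equation}\label{ell}
\ell g\leq(1+\varepsilon)A/N+2g.
\end{equation}
Moreover, the $\rho_i$ of the large parties add up to $(N^2-2A)/q+o(N)$.
Hence
\begin{equation}\label{room}
2(\ell+2)g+\sum_{i\text{ large}}\rho_i
\leq(1+\varepsilon+8\varepsilon^2)N+o(N)<q-1.
\end{equation}
In particular, $\ell<L/2$.
The pairs of intervals at cyclic distance $1,\ldots,\ell$ therefore give $L\ell$
edge-disjoint copies of $K_{g,g}$, in which we embed the $T_i$.
The edges of these copies have differences $\pm1,\ldots,\pm(\ell+2)g$ only.
By \eqref{room}, we can choose among the other nonzero differences disjoint sets
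$S_i=-S_i$ of size $\rho_i$, one for each large party.
Party $i$ receives the Cayley graph of $S_i$.

Let $H$ contain a vertex $z_i$ for each large party $i$, and put $h:=|H|=O(1)$.
Of the edges from $z_i$ to $\Z_q$, give $d_i-h$ to party $i$, and then $d_j-h$ to
each other large party $j$, as far as they last.
The large parties receive no further edges.
Their graphs are good, by \eqref{rho} and Proposition \ref{p:cayley}.

Let $F$ be the graph of edges not yet assigned.
A vertex in $\Z_q$ has degree at most $q-(N^2-2A)/q+h$ in $F$.
The dimensions of the large parties add up to at least
$\sqrt{N^2-2A}\geq N-2A/N$, so a vertex in $H$ has degree at most
$q-N+2A/N+O(1)$.
Thus all degrees in $F$ are at most
\begin{equation}
\Delta:=23\varepsilon N+\gamma\sigma.
\end{equation}
We assign the edges $xy$ of $F$ one by one to small parties.
Call a small party $i$ {\em blocked} at $x$ if $x$ is a vertex of $T_i$, or if $i$
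has already received $\lfloor d_i/2\rfloor$ edges of $F$ at $x$.
Give party $i$ the weight $\lfloor d_i/2\rfloor$.
At any vertex, the degrees of the $T_i$ add up to at most
$2\ell g\leq 2\gamma\sigma+4\varepsilon^2N$, by \eqref{ell}.
Using Proposition \ref{p:packing}(i), the parties blocked at $x$ or at $y$
therefore have total weight at most
\begin{equation}
2\big(\Delta+2\gamma\sigma/\varepsilon+4\varepsilon N\big)
\leq 54\varepsilon N+\varepsilon\sigma<\sigma/3.
\end{equation}
The total weight of the small parties is at least $\sigma/3$.
So some small party is blocked at neither end, and it receives $xy$.

In the end, the graph of a small party $i$ is the vertex-disjoint union of $T_i$
and a graph with degrees at most $d_i/2$.
So it is $d_i$-thin, and hence $d_i$-good by Proposition \ref{p:packing}(ii).

\medskip\noindent
{\em Case 2: $\sigma<200\varepsilon N$.}
By \eqref{capacity},
\begin{equation}\label{largecap}
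(1-\varepsilon)\sum_{i\text{ large}}d_i>(1-\varepsilon)(1+100\varepsilon)N>q.
\end{equation}
Choose $\alpha\in(0,\gamma)$, depending on $\varepsilon$ only, with
$2\sqrt{2\alpha}+24\alpha/\varepsilon^3\leq\varepsilon\gamma^2/8$.
Call a small party {\em tiny} if $d_i<\alpha N$, and {\em medium} otherwise.

If there are tiny parties, apply Proposition \ref{p:packing} to them, with
$D=\alpha N$.
Now $A\leq\alpha N^2$ and $g\leq 4\alpha N/\varepsilon^3$.
At most $2A/g^2+3$ copies of $K_{g,g}$ are needed, and they fit edge-disjointly in
$K_{tg,tg}$ for some integer $t\leq\sqrt{2A}/g+3$.
So the $T_i$ can be embedded in a set $H_0$ of at most $\varepsilon\gamma^2N/8$
vertices.
A tiny party receives $T_i$ and no other edges, so its graph is good.

Let $H$ consist of $H_0$ and one further vertex $z_i$ for each medium or large
party $i$.
Then $h:=|H|\leq\varepsilon\gamma^2N/4$.
So each large party satisfies
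\begin{equation}\label{margin}
2h\leq\rho_i\leq d_i-h-2\quad\text{and}\quad d_i-2h-2\geq(1-\varepsilon)d_i.
\end{equation}
Put $r_i:=\rho_i$ for the medium parties.
For the large parties, choose even $r_i$ with $\rho_i\leq r_i\leq d_i-h-1$, in
such a way that all $r_i$ together add up to $q-1$.
This is possible: the least sum available is at most $N^2/q+o(N)<q-1$, and the
greatest exceeds $q$ by \eqref{largecap} and \eqref{margin}.
Partition $\Z_q\setminus\{0\}$ into sets $S_i=-S_i$ of size $r_i$, and give the
Cayley graph of $S_i$ to party $i$.

A medium party $i$ also receives $d_i-1$ edges from $z_i$ to $\Z_q$.
Its graph is good, by \eqref{rho} and by Proposition \ref{p:cayley} applied with
one vertex outside $\Z_q$.

For each vertex in $H$, distribute its remaining edges to $\Z_q$ over the large
parties, giving at most $d_j-2h$ to party $j$.
There is room for this by \eqref{largecap} and \eqref{margin}, and we can arrange
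that party $j$ gets exactly $d_j-2h$ edges at $z_j$.
Give all remaining edges inside $H$ to one large party.
In the graph of a large party $j$, each vertex of $H$ now has degree at most
$d_j-h$, and $z_j$ has $d_j-2h\geq d_j-r_j$ neighbours in $\Z_q$.
So this graph is $d_j$-good by Proposition \ref{p:cayley}, and all edges have been
assigned.
\end{proof}

\end{document}
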